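# Existence of von Neumann–Morgenstern solutions: Constant-sum games and networked quota games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Von Neumann and Morgenstern asked whether every constant-sum game has a stable set. This question is not settled here, but three results towards it are proved. First, the domination relations of constant-sum games are characterised: the amount to be divided must lie between a packing value and a splitting value. As a consequence, an open set of strictly superadditive games has the domination relations of constant-sum games. Second, the packing condition is removed from the search for a counterexample. Third, Shapley's existence theorem for quota games is extended to games with arbitrary coalitional structure along a network. The stable set obtained is an explicit tree of at most $2n$ line segments, even when the game contains subgames without any stable set.

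## Introduction

A stable set, or solution, of a cooperative game is a set of imputations that do not dominate one another and together dominate all others. Von Neumann and Morgenstern developed this concept for zero-sum games, which are constant-sum games after normalisation, and left its general existence open [12]. Lucas gave a ten-person game without a solution [4, 5], and Lucas and Rabie gave one with empty core [7]. Neither game is constant-sum. To the best of the author's knowledge, the original question remains unanswered; see [6] for a survey of the subject.

Positive results depend on special structure. Solutions exist for all four-person games [1] and for assignment games [8]. Closest to the present paper are two constructions of Shapley. In the quota games of [9], every pair of players is worth the sum of two individual quotas. In the symmetric market game of [10], the same holds for pairs from opposite sides of a market, and coalitions within one side are worthless.

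The first aim of this paper is to determine what the constant-sum hypothesis says about domination. Gillies [2] showed that only vital coalitions matter for domination, and Shapley and Shubik [11] showed that worths may be raised to the totally balanced cover. Theorem 1.3 decides when a constant-sum game fits between these bounds. It turns out that the constant-sum problem covers an open set of general-sum games. Theorem 1.6 then shows that a counterexample could be built from any game, superadditive or not, that has no solution over a specified interval of totals.

The second aim is an existence theorem. In Shapley's quota solution, one player at a time concedes part of a quota to a designated beneficiary. The use of beneficiaries is retained here. However, when pairs can be worth less than their quotas, several players may concede together, and they may then form effective coalitions among themselves. The new construction lets groups concede at a common speed and splits a group whenever one of its coalitions becomes effective. This gives Theorem 2.3.

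Three remarks conclude the introduction. First, the paper falls short of deciding the constant-sum problem, and no result below assumes an answer to it. Second, the amount to be divided is kept separate from the worths of coalitions, because it will be varied. Finally, all proofs are in the appendix.

## Notation

- $N$ is a finite set of $n\ge2$ players. A coalition is *proper* iff it is neither $\emptyset$ nor $N$.
- $\mathbb R_+=[0,\infty)$, $a^+=\max(a,0)$, and $x(S)=\sum_{i\in S}x_i$.
- "$x>y$ on $S$" means that $x_i>y_i$ for all $i\in S$.
- $\operatorname{supp}x=\{i\mid x_i\ne0\}$.

## 1. Constant-sum games

### 1.1. Preliminaries: Games, covers and vital coalitions

A *worth function* $u$ assigns a number $u(S)\ge0$ to every $S\subseteq N$, with $u(S)=0$ if $|S|\le1$. A *game* is a pair $(u,K)$ with a *total* $K\ge0$. Its *imputations* are the vectors $x\in\mathbb R_+^N$ with $x(N)=K$.

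For $x,y\in\mathbb R_+^N$, we say that $x$ *dominates* $y$ via $S\ne\emptyset$ iff $x>y$ on $S$ and $x(S)\le u(S)$. Between imputations, only proper coalitions can serve. A set $V$ of imputations is *stable* iff it consists of exactly those imputations that no element of $V$ dominates. Two games are *equivalent* iff they have the same imputations and the same domination relation among them. Equivalent games have the same stable sets.

A *constant-sum game* is a game $(v,v(N))$ in which $v$ is superadditive and $v(S)+v(N\setminus S)=v(N)$ for all $S$.

**Definition 1.1** (compare [2, 11]). The *cover* of $u$ is
$$\bar u(S)=\min\{x(S)\mid x\in\mathbb R_+^S,\ x(T)\ge u(T)\text{ for all }T\subseteq S\}.$$
A coalition $S$ with $|S|\ge2$ is *vital* iff there is a *witness* $x\in\mathbb R^S$ such that $x(S)=u(S)$ and $x(T)>u(T)$ for all non-empty $T\subsetneq S$. Let $u_0$ equal $u$ on vital coalitions and zero elsewhere.

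The cover is superadditive, vanishes on singletons, depends continuously on $u$, and satisfies $\bar u\ge u$. Equality holds on vital coalitions.

**Lemma 1.2.**

1. If $S\ne\emptyset$, $x>0$ on $S$ and $x(S)\le\bar u(S)$, then some vital $T\subseteq S$ satisfies $x(T)\le u(T)$.
2. If a worth function $w$ satisfies $u_0\le w\le\bar u$ on proper coalitions, then $(w,K)$ and $(u,K)$ are equivalent for every $K$.

### 1.2. Domination in constant-sum games

The *packing value* $\nu(u)$ is the largest total worth of a family of disjoint proper vital coalitions. The *splitting value* is
$$\beta(u)=\min_{S\text{ proper}}\big(\bar u(S)+\bar u(N\setminus S)\big).$$

**Theorem 1.3.** Let $(u,K)$ be a game with $K>0$.

1. If $\nu(u)\le K\le\beta(u)$, then $(u,K)$ is equivalent to a constant-sum game.
2. Conversely, if $(u,K)$ is equivalent to a constant-sum game and $u\le K$ on proper coalitions, then $\nu(u)\le K\le\beta(u)$.

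Replacing $u$ by $\min(u,K)$ does not affect domination among imputations. The theorem therefore applies to every game with a positive total.

### 1.3. Simple examples

If $u(S)$ depends only on $s=|S|$, averaging over permutations of $S$ gives
$$\bar u(s)=s\max_{1\le t\le s}\frac{u(t)}t.\tag{1}$$

**Example 1.4.** Let $n=7$ and $K=5.25$, and consider the following table.

| $s$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|
| $u(s)$ | 0 | 1 | 1.1 | 4 | 4.1 | 5.1 | 5.25 |
| $\bar u(s)$ | 0 | 1 | 1.5 | 4 | 5 | 6 | 7 |
| $v(s)$ | 0 | 1 | 1.25 | 4 | 4.25 | 5.25 | 5.25 |

The function $u$ is strictly superadditive. Its vital coalitions have sizes two and four, so $\nu(u)=5$, while $\beta(u)=5.5$. The last row is an equivalent constant-sum game.

**Corollary 1.5.** In the space of seven-person worth functions, there is a non-empty open set of strictly superadditive $u$ such that $(u,u(N))$ is equivalent to a constant-sum game.

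### 1.4. Removing the packing condition

**Theorem 1.6.** For every worth function $u$ and every $\varepsilon>0$, there is a constant-sum game with the following property. If it has a stable set, then $(u,t)$ has a stable set for some $t\ge0$ with
$$\beta(u)-\varepsilon\le t\le\bar u(N).$$

Thus a single $u$ without stable sets throughout such an interval would answer von Neumann and Morgenstern's question in the negative. No such $u$ is exhibited here.

## 2. Networked quota games

### 2.1. Definition: Networked quota games

**Definition 2.1.** Let $G$ be a graph on $N$ and let $q\in\mathbb R_+^N$. A worth function $u$ has *quota $q$ and network $G$* iff:

1. $u(S)\le q(S)$ for all $S\subseteq N$;
2. $u(\{i,j\})=q_i+q_j$ for all distinct non-adjacent $i,j$;
3. every vital coalition is a clique of $G$ or a non-adjacent pair.

Let $B(G)$ be the largest number of players within distance two of a player, that player included.

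For the empty graph this is a quota game. In general, the worths of cliques with at least two members may be chosen freely between zero and their quota sums.

### 2.2. Concession trees

Write $Q=\prod_{i\in N}[0,q_i]$. An element $e\in Q$ records how much of the quota each player concedes. The number $s(S)$ below is the joint concession at which $S$ becomes effective.

**Proposition 2.2.** Let $s(S)\ge0$ be given for all non-empty $S\subseteq N$, with $s(\{i\})=q_i$. There is a tree $T\subseteq Q$, rooted at $0$ and made of at most $2n$ line segments, with the following properties.

1. For every $i\in N$ and $r\in[0,q_i]$, some $e\in T$ has $e_i=r$.
2. A vector $f\in Q$ belongs to $T$ iff, for every $e\in T$:
   - (a) there is no $S\ne\emptyset$ with $f>e$ on $S$ and $e(S)\ge s(S)$;
   - (b) there are no $i,j$ with $f_i>e_i\ge e_j>f_j$.

### 2.3. Existence of stable sets

**Theorem 2.3.** Let $u$ have quota $q$ and network $G$. For every $P\subseteq N$ with $|P|\ge2B(G)$, the game $(u,q(P))$ has a stable set that is a tree of at most $2|P|$ line segments. In particular, $(u,q(N))$ has one if $B(G)\le n/2$.

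**Corollary 2.4.** Partition $N$ into parts of size at most $n/2$, and let $q\in\mathbb R_+^N$. On each part, take any worth function bounded by the quota sums. Give each pair from different parts the worth $q_i+q_j$, and let $u$ be the superadditive closure. Then $(u,q(N))$ has a stable set.

For instance, Lucas's ten-person game has a non-empty core. Two copies of it, joined in this way with a core point as quota, form a game with a stable set.

**Corollary 2.5.** Let $n$ be odd, and partition $N$ into at least five parts of equal size. Give each pair from different parts the worth $2$. For non-empty $S$ within a part, let $u(S)=|S|-1$ if $|S|$ is odd, and choose $u(S)\in[\,|S|-1,|S|\,]$ arbitrarily if $|S|$ is even. Give all other coalitions worth zero. Then $(u,n-1)$ is equivalent to a constant-sum game and has a stable set.

### 2.4. Discussion on counterexamples

Lucas's argument starts from the fact that every stable set contains the core. The following bound shows how much of a core is lost at the totals allowed by Theorem 1.3.

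**Proposition 2.6.** If $x$ and $x'$ both attain the minimum defining $\bar u(N)$, then
$$\beta(u)\le\bar u(N)-\tfrac12\|x-x'\|_1.$$

Hence an example for Theorem 1.6 must remain unsolvable when its total is lowered from $\bar u(N)$ by half the $\ell^1$-diameter of the core of the cover. Robustness under small changes of the total is not enough for this purpose.

## Conclusion

Up to equivalence, constant-sum games are described by the two inequalities $\nu\le K\le\beta$. The first can be met by adjoining an auxiliary game, so the second is the essential restriction on a counterexample built in this way. One natural way to raise $\beta$ is to let distant players trade in pairs at fixed quotas. Theorem 2.3 shows that this restores existence at the quota total, whatever the local games are. Whether every constant-sum game has a stable set remains open.

## Appendix A. Proofs

### A.1. Section 1

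*Proof of Lemma 1.2.* (Ad 1): If $x(T)>u(T)$ for all non-empty $T\subseteq S$, then $(1-\delta)x$ is feasible for $\bar u(S)$ when $\delta>0$ is small. This contradicts $x(S)\le\bar u(S)$. Hence there is a minimal non-empty $T\subseteq S$ with $x(T)\le u(T)$. Since $x>0$, we have $|T|\ge2$. Raising one coordinate of $x|_T$ until the sum equals $u(T)$ gives a witness for $T$.

(Ad 2): Suppose that one imputation $x$ dominates another via $S$ in either game. Then $S$ is proper, $x>0$ on $S$, and $x(S)\le\bar u(S)$. Part 1 gives a vital $T\subseteq S$ with $x(T)\le u(T)\le w(T)$. So the domination holds via $T$ in both games. ∎

*Proof of Theorem 1.3.* (Ad 1): Let $\ell(\emptyset)=0$ and $\ell(N)=K$. For proper $S$, put
$$\ell(S)=\max\{u_0(S),\,K-\bar u(N\setminus S)\}.$$
We first show that $\ell$ sums to at most $K$ over every partition of $N$.

This is clear for $\{N\}$. In any other partition, let $S_1,\dots,S_r$ be the blocks with $\ell>u_0$, and let $\rho$ be the sum of $u_0$ over the remaining blocks. If $r=0$, the sum is at most $\nu(u)\le K$. Otherwise, put $\sigma=\rho+\sum_j\bar u(S_j)$. The inequality $K\le\beta(u)$ and superadditivity of $\bar u$ give
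$$\bar u(N\setminus S_j)\ge\max(K,\sigma)-\bar u(S_j).$$
Therefore
$$\rho+\sum_{j=1}^r\ell(S_j)\le\sigma-r(\sigma-K)^+\le K.$$

We now complete $\ell$ by a maximality argument, analogous to the one that yields subadditivity and symmetry of minimal valid inequalities in integer programming [3]. Consider all $v\ge\ell$ with $v(\emptyset)=0$ that sum to at most $K$ over every partition of $N$. They form a non-empty compact set, and all satisfy $v(N)=K$. Choose one maximising $\sum_Sv(S)$.

If disjoint $S,T$ had $v(S\cup T)<v(S)+v(T)$, then $v(S\cup T)$ could be raised to that sum without violating any partition constraint. Hence $v$ is superadditive.

By maximality, every proper $S$ is a block of a partition over which $v$ sums to exactly $K$. Merging the other blocks gives $v(S)+v(N\setminus S)\ge K$. The opposite inequality is itself a partition constraint. Consequently,
$$u_0(S)\le v(S)=K-v(N\setminus S)\le K-\ell(N\setminus S)\le\bar u(S).$$
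In particular, $v$ vanishes on singletons. Thus $(v,K)$ is a constant-sum game, and Lemma 1.2 gives the equivalence.

(Ad 2): Let $(v,K)$ be an equivalent constant-sum game. Consider a proper $S$ and a strictly positive $x\in\mathbb R^S$ with $x(S)\le K$. Call $x$ *$u$-blocking* iff $x(T)\le u(T)$ for some non-empty $T\subseteq S$.

Extend $x$ to an imputation. Obtain $y$ from it by transferring a small amount from each member of $S$ to one player outside $S$. The extension dominates $y$ in $(u,K)$ iff $x$ is $u$-blocking, and likewise for $v$. Hence $x$ is $u$-blocking iff it is $v$-blocking.

Suppose that $\bar u(S)<v(S)$ for a proper $S$. Slightly raising every coordinate of a minimiser for $\bar u(S)$ gives a vector that is $v$-blocking but not $u$-blocking, a contradiction. So $v\le\bar u$ on proper coalitions, and the constant-sum identity gives $K\le\beta(u)$.

Next, let $S$ be proper and vital for $u$, with witness $x$. Then $x>0$ and $x(S)=u(S)\le K$. As $x$ is $u$-blocking, some non-empty $T\subseteq S$ has $x(T)\le v(T)$. If $T\ne S$, then $x|_T$ would be $u$-blocking, contrary to the definition of a witness. Thus $u(S)\le v(S)$. Superadditivity and non-negativity of $v$ now give $\nu(u)\le K$. ∎

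*Proof of Corollary 1.5.* In Example 1.4, we have $u(S)<\bar u(S)$ for $|S|\in\{3,5,6\}$. These inequalities persist for all $u'$ near $u$, so only pairs and four-player coalitions can be proper and vital for $u'$. Any disjoint family of these has $u$-worth at most $5$. Since $5<u(N)<\beta(u)$ and $\beta$ is continuous, all sufficiently close $u'$ satisfy $\nu(u')<u'(N)<\beta(u')$. Strict superadditivity also persists. Theorem 1.3 applies. ∎

*Proof of Theorem 1.6.* (Ad the auxiliary game): Let $\eta=\varepsilon/4$, and choose an integer $L\ge5$ with $\eta(L-4)\ge\bar u(N)$. Let $M$ be a set of $m=2^L-1$ new players. For $S\subseteq M$, put $h(S)=\eta(|S|-1)$ if $|S|$ is a power of two, and $h(S)=0$ otherwise.

If $p$ is the largest power of two not exceeding $s\ge1$, then (1) gives $\bar h(s)=\eta s(1-1/p)$. Hence, for all $0\le s\le m$,
$$\eta(s-2)<\bar h(s)\le\eta s.\tag{2}$$
A disjoint family of coalitions with positive $h$-worth can be completed by singletons to a partition of $M$ whose block sizes are powers of two. Such a partition has at least $L$ blocks, since $m$ has $L$ binary digits equal to one. The family therefore has worth at most $\eta(m-L)$.

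(Ad the constant-sum game): On $N\cup M$, let $w$ equal $u$ on subsets of $N$, equal $h$ on subsets of $M$, and vanish elsewhere. Then $\bar w(S)=\bar u(S\cap N)+\bar h(S\cap M)$. Put $K=\beta(u)+\eta(m-4)$. From (2) and $\beta(u)\le\bar u(N)$, we obtain
$$K\le\beta(w),\qquad K<\bar w(N\cup M).$$
Moreover, $\nu(w)\le\bar u(N)+\eta(m-L)\le K$. By Theorem 1.3, $(w,K)$ is equivalent to a constant-sum game.

(Ad decomposition): The remaining argument adapts the composition theory of [12, Chapter IX]. Let $V$ be a stable set of $(w,K)$. Let $U_1$ consist of those $y\in\mathbb R_+^N$ that are not dominated, with respect to $u$, by any $x|_N$ with $x\in V$. Define $U_2\subseteq\mathbb R_+^M$ in the same way.

Both sets are closed and closed under raising coordinates. Each contains all vectors feasible for the corresponding cover. Thus they have minimal totals $t_1\le\bar u(N)$ and $t_2\le\eta m$. Coalitions of worth zero cannot serve for domination, so $V$ is the set of imputations in $U_1\times U_2$. Since $V\ne\emptyset$, we have $t_1+t_2\le K$.

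Suppose that $t_1+t_2<K$, and take $y\in U_1\times U_2$ of total $t_1+t_2$. As this total is below $\bar w(N\cup M)$, some $S$ has $y(S)<w(S)$. Such an $S$ lies within $N$ or within $M$, so there is a player $j\notin S$. Complete $y$ to an imputation in two ways:

- give the entire remainder to $j$;
- give a small amount to each member of $S$ and the rest to $j$.

Both imputations lie in $V$, and the second dominates the first. This is impossible.

Hence $t_1+t_2=K$ and $V=V_1\times V_2$, where $V_k$ is the non-empty set of vectors of total $t_k$ in $U_k$. In particular, $V$ projects onto $V_1$. By the definition of $U_1$, the set $V_1$ is stable for $(u,t_1)$. Finally, $t_1\ge K-\eta m=\beta(u)-\varepsilon$. ∎

### A.2. Section 2

*Proof of Proposition 2.2.* (Ad construction): Call $I\subseteq N$ *$t$-free* iff $s(S)>t|S|$ for every non-empty $S\subseteq I$. A *node* is a triple $(t,I,g)$ with $g\in Q$, $g=t$ on $I$, and $g\le t$ elsewhere. The root is $(0,N,0)$.

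At a node, let $I'=\{i\in I\mid q_i>t\}$. If $I'$ is empty, stop. Otherwise, choose an inclusion-maximal $t$-free subset $I_1$ of $I'$, then an inclusion-maximal $t$-free subset $I_2$ of $I'\setminus I_1$, and so on. Singletons in $I'$ are $t$-free, so these *groups* partition $I'$.

For each group, put
$$t_a=\min_{\emptyset\ne S\subseteq I_a}\frac{s(S)}{|S|}.$$
Then $t<t_a\le q_i$ for all $i\in I_a$. For $r\in[t,t_a]$, let $g^a(r)$ equal $r$ on $I_a$ and $g$ elsewhere. Add this segment to the tree, and continue from the node $(t_a,I_a,g^a(t_a))$.

The set $I_a$ is not $t_a$-free, so the groups formed at the new node are proper subsets of $I_a$. Hence the construction terminates. Its groups are distinct non-empty sets, any two of which are nested or disjoint, so there are at most $2n-1$ of them. Let $T$ be the union of the segments and $\{0\}$.

(Ad 1): Starting from the root, follow the groups containing $i$. The $i$-th coordinate increases continuously until it reaches $q_i$.

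(Ad 2, necessity): Let $e,f\in T$, and let $c$ be the last common point of their paths from the root. Coordinates do not decrease along paths. So, if $f=c$, then $f\le e$ and both conditions hold.

Otherwise, the path to $f$ leaves $c$ at some parameter $r$ along a group $J$, and $J$ is $r$-free. We have $c=r$ on $J$, $f>r$ on $J$, and $f=c$ outside $J$. The path to $e$ either ends at $c$ or leaves it along a group disjoint from $J$. Consequently, $e=r$ on $J$, $e\ge c$, and $e_j>r$ whenever $e_j\ne c_j$. In particular, $\{i\mid f_i>e_i\}=J$.

Every non-empty $S\subseteq J$ has $e(S)=r|S|<s(S)$, which proves (a). If $i\in J$ and $e_j\le e_i=r$, then $e_j=c_j\le f_j$, which proves (b).

(Ad 2, sufficiency): Let $f\in Q$ satisfy (a) and (b) for all $e\in T$. Say that $f$ *passes* the node $(t,I,g)$ iff $f\ge t$ on $I$ and $f=g$ outside $I$. It passes the root.

Suppose that $f$ passes $(t,I,g)$. If $f=g$, then $f\in T$. Otherwise, $A=\{i\in I\mid f_i>t\}$ is a non-empty subset of $I'$. Let $I_a$ be the first group meeting $A$.

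For all $i,j\in I_a$, we have $f_j\ge\min(f_i,t_a)$. Indeed, if some $r$ satisfied $f_j<r<\min(f_i,t_a)$, then $e=g^a(r)$ would violate (b). Thus $\min(f_i,t_a)$ has a common value $r>t$ on $I_a$, and $I_a\subseteq A$.

Any $j\in A\setminus I_a$ would lie in a later group. By maximality, $I_a\cup\{j\}$ would then contain a non-empty $S$ with $s(S)\le t|S|=g(S)$. This would violate (a) for $e=g$. Hence $A=I_a$, and $f=g$ outside $I_a$.

If $r<t_a$, then $f=g^a(r)\in T$. Otherwise $f$ passes the next node. Since the tree is finite, this proves $f\in T$. ∎

*Proof of Theorem 2.3.* We first work on the player set $P$.

(Ad beneficiaries): Take two copies of $P$, and join $i$ to $j$ iff their distance in $G$ is at least three, infinite distance included. Every vertex of this bipartite graph has degree at least $|P|-B(G)\ge|P|/2$. By Hall's theorem, it has a perfect matching. This gives a permutation $b$ of $P$ with $\operatorname{dist}(i,b(i))\ge3$ for all $i$.

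Apply Proposition 2.2 on $P$ with $s(S)=q(S)-u(S)$. For $f\in Q$, define
$$x(f)_i=q_i-f_i+f_{b^{-1}(i)},\qquad i\in P,$$
and put $V=\{x(e)\mid e\in T\}$. Each $x(f)$ is non-negative and has total $q(P)$.

Suppose that $\operatorname{supp}f$ is a clique. Then

$$\text{$i$ and $b(j)$ are distinct and non-adjacent for all }i,j\in\operatorname{supp}f.\tag{3}$$

Consequently, $x(f)_i=q_i-f_i$ and $x(f)_{b(i)}=q_{b(i)}+f_i$ for $i\in\operatorname{supp}f$, while all other players receive their quotas.

Every $f\in T$ has a clique as its support. This follows from (a) with $e=0$, because $s$ vanishes on non-adjacent pairs. In particular, $f=(q-x(f))^+$ on $T$, so $V$ is an injective affine image of $T$.

(Ad internal stability): Suppose that $z=x(e)$ dominates $y=x(f)$, where $e,f\in T$. By Lemma 1.2, it does so via a vital coalition $S$. Note that $y\ge q-f$.

If $S$ is disjoint from $b(\operatorname{supp}e)$, then $z=q-e$ on $S$. Hence $f>e$ on $S$ and $e(S)\ge s(S)$, contrary to (a).

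Otherwise, $S$ contains $b(j)$ for some $j\in\operatorname{supp}e$. Since $z(S)\le u(S)\le q(S)$, it also contains some $i\in\operatorname{supp}e$. By (3), $S$ is not a clique, so $S=\{i,b(j)\}$. Now $z(S)\le q(S)$ gives $e_j\le e_i$, and $y_i<z_i$ gives $f_i>e_i$. Condition (b) yields $f_j\ge e_j>0$. But then
$$y_{b(j)}=q_{b(j)}+f_j\ge z_{b(j)},$$
a contradiction.

(Ad external stability): Let $y\in\mathbb R_+^P$ satisfy $y(P)\le q(P)$, and suppose that no element of $V$ dominates $y$. We show that $y\in V$. Put $f=(q-y)^+\in Q$. Since $q=x(0)\in V$, the support of $f$ is a clique.

Let $0<r<f_i$, and choose $e\in T$ with $e_i=r$. The vector $x(e)$ gives the pair $\{i,b(i)\}$ exactly its worth, and it gives $i$ more than $y_i$. Hence $y_{b(i)}\ge q_{b(i)}+r$. Letting $r\uparrow f_i$ for each $i\in\operatorname{supp}f$, we obtain $y\ge x(f)$. Comparison of totals gives $y=x(f)$.

Suppose that (a) fails for some $e\in T$ and some $S$. Then $S\subseteq\operatorname{supp}f$ is a clique.

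- If $S$ meets $\operatorname{supp}e$, then (3) shows that it avoids $b(\operatorname{supp}e)$. So $x(e)=q-e$ on $S$, and $x(e)$ dominates $y$ via $S$.
- If $S$ avoids $\operatorname{supp}e$, then $s(S)=0$, and $q$ dominates $y$ via $S$.

Both cases are excluded.

Suppose that (b) fails for some $e\in T$ and some $i,j$. Then $i,j\in\operatorname{supp}e$, so $\{i,b(j)\}$ is a non-adjacent pair. We have
$$x(e)_i=q_i-e_i>y_i,\qquad x(e)_{b(j)}=q_{b(j)}+e_j>q_{b(j)}+f_j\ge y_{b(j)}.$$
Since $e_j\le e_i$, the vector $x(e)$ dominates $y$ via this pair, which is again excluded. By Proposition 2.2, $f\in T$, and so $y\in V$.

(Ad players outside $P$): Extend the elements of $V$ by zeros. A player outside $P$ never improves strictly between two such vectors, so internal stability persists. If an imputation $y$ of $(u,q(P))$ is undominated by them, the preceding step gives $y|_P\in V$. Then $y(P)=q(P)$, and $y$ vanishes outside $P$. ∎

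*Proof of Corollary 2.4.* Let $G$ be the disjoint union of the complete graphs on the parts, so that $B(G)\le n/2$. Conditions 1 and 2 of Definition 2.1 are immediate. Consider a coalition that meets several parts and is not a pair. Its worth is the sum of the worths in some partition into strictly smaller coalitions, so it has no witness. This gives Condition 3. Apply Theorem 2.3 with $P=N$. ∎

*Proof of Corollary 2.5.* Let $p$ be the common size of the parts, so that $n\ge5p$. Let $q\equiv1$, and define $G$ as in the preceding proof. Definition 2.1 holds and $n-1\ge2p=2B(G)$. Theorem 2.3 gives a stable set at total $n-1$.

Every partition of $N$ has a block of odd size. Such a block is worth at most its size minus one, and every other block is worth at most its size. Hence $\nu(u)\le n-1$.

Now let $S$ be proper. If no part contains more than half of $S$, Hall's theorem gives a permutation of $S$ that maps each player into another part. Summing the corresponding pair constraints gives $\bar u(S)\ge|S|$.

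If one part contains more than half of $S$, pair each other member of $S$ with a distinct member of $S$ from that part. The remaining players form a coalition within the part, worth at least its size minus one. Thus $\bar u(S)\ge|S|-1$.

The second case requires $|S|<2p$, so it cannot hold for both $S$ and $N\setminus S$. Therefore $\beta(u)\ge n-1$, and Theorem 1.3 applies. ∎

*Proof of Proposition 2.6.* If $x=x'$, the claim follows from superadditivity of $\bar u$. Otherwise, $S=\{i\mid x_i<x'_i\}$ is proper, and
$$\beta(u)\le x(S)+x'(N\setminus S)=\sum_{i\in N}\min(x_i,x'_i)=\bar u(N)-\tfrac12\|x-x'\|_1.\qquad∎$$
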